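\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\PV}{${\rm P}_{\rm V}$}
\newcommand{\PIII}{${\rm P}_{\rm III'}$}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\bn}{\mathbf n}
\newcommand{\bu}{\mathbf u}
\newcommand{\fp}{\mathfrak p}
\newcommand{\FF}{{}_1F_1^{(1)}}

\begin{document}

\noindent
{\bf Discrete Painlev\'e recurrences for averages over $U(N)$ with an arbitrary
matrix source, and their exact order}

\vspace{4mm}
\begin{quote}\small
Forrester and Witte found a pair of recurrences of order $1/1$ for the reflection
coefficients of the weight $(1+z)^\mu(1+1/z)^\nu e^{tz}$. We replace the factor
$e^{t\,{\rm Tr}\,U}$ in the corresponding $U(N)$ average by $e^{{\rm Tr}\,TU}$, with
$T$ any complex matrix. If $T$ has $m$ distinct eigenvalues, the reflection
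coefficients satisfy an explicit rational system of order $2m$ in the
multiplicities, which for $m=1$ is that of Forrester and Witte. We prove that the
order cannot be lowered for any choice of non-zero eigenvalues, any admissible $\mu$
and any non-integer $\nu$, and that the condition on $\nu$ is necessary. The
\PIII{} analogues hold with no exceptional exponent.
\end{quote}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Several methods lead to nonlinear recurrences in $N$ for averages over the unitary
group. Borodin \cite{Bo} used a discrete Riemann--Hilbert problem, and Adler and van
Moerbeke \cite{AvM} used the Toeplitz lattice. Forrester and Witte \cite{FW} used
orthogonal polynomials on the unit circle, and in their Theorem 4.1 reduced the
\PV{} recurrences to a pair of order $1/1$, matching the order of a discrete
Painlev\'e equation. Later work enlarged the class of weights, reaching the sixth
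Painlev\'e system \cite{FW2}, the discrete Garnier systems \cite{Wi} and the discrete
Painlev\'e II hierarchy \cite{CT}. In all of these works the unitary averages are
Toeplitz determinants. Two questions remain. Does the theorem of \cite{FW} survive
when the scalar $t$ becomes a matrix, so that the Toeplitz structure is lost? If so,
what is the lowest possible order? We answer both.

Let $w(z)=(1+z)^\mu(1+1/z)^\nu$ with $\Re(\mu+\nu)>-1$. Let $T$ be an $N\times N$
matrix with distinct eigenvalues $t_1,\dots,t_m$ of multiplicities
$\bn=(n_1,\dots,n_m)$, so that $N=\sum n_i$. Our subject is
\begin{equation}\label{I}
 I^\epsilon_\bn:=\big\langle(\det U)^\epsilon\det w(U)\,e^{{\rm Tr}\,TU}
 \big\rangle_{U(N)},\qquad \epsilon=0,\pm1,
\end{equation}
together with
\begin{equation}\label{r}
 \tau:=I^0_\bn,\qquad r:=(-1)^NI^1_\bn/I^0_\bn,\qquad
 \bar r:=(-1)^NI^{-1}_\bn/I^0_\bn .
\end{equation}
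The bar does not denote complex conjugation. A superscript $\pm i$ means that $\bn$
is replaced by $\bn\pm e_i$, where $e_i$ is the $i$th unit vector. The setting of
\cite{FW} is $m=1$.

Theorem \ref{rec} gives a closed rational system of order $2m$ for $r,\bar r$.
Theorem \ref{ord} shows that for $\nu\notin\ZZ$ and non-zero $t_i$ the $2m$ ratios
$r^{\pm i}/r$ are algebraically independent over $\CC(\bn)$, so that no further
reduction exists. The parameters are fixed numbers in that theorem, and nothing is
assumed to be generic.

These results can also be read as statements about generalised hypergeometric
functions. For a partition $\kappa$ let $s_\kappa$ be the Schur function, $h_\kappa$
the product of the hook lengths, and $[a]_\kappa=\prod_{(i,j)\in\kappa}(a+j-i)$. Put
\begin{equation}\label{hyp}
 \FF(a;b;T)=\sum_\kappa\frac{[a]_\kappa}{[b]_\kappa}\frac{s_\kappa(T)}{h_\kappa},
\end{equation}
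the sum being over partitions with at most $N$ parts. Then $\tau$ is a multiple of
$\FF(-\nu;N+\mu;-T)$. The recurrences of \cite{FW}, like the linear differential
equations of Forrester and Wei \cite{FWe}, concern such functions when all their
arguments are equal. Ours compute $\FF$ at unequal arguments from scalar Kummer
functions in $O(mN)$ arithmetic operations.

Isomonodromy theory suggests that some recurrence should exist. The mechanism of
Section 2 is an elementary version of the Schlesinger transformations of Jimbo and
Miwa \cite{JM}, whose link with Hermite--Pad\'e approximation was developed by Mano
and Tsuda \cite{MT}. Its symmetry reflects the duality of Harnad \cite{Ha}. Its,
Tracy and Widom \cite{ITW} derived differential equations for determinants closely
related to the case of integer $\nu$. The weight-independent theory of multiple
orthogonal polynomials on the circle is given by Vaktn\"as and Kozhan \cite{VK}, and
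Laguerre--Freud equations for some discrete multiple weights are in \cite{FM}. To our
knowledge neither the explicit system below nor its minimality has appeared before.

Section 2 collects identities valid for all regular semi-classical weights. Section 3
derives the \PV{} recurrences and Section 4 determines their order. Section 5 treats
the \PIII{} system.

\section{Multiple Orthogonal Polynomials on the Unit Circle}

In this section $w(z)=\prod_{a\in S}(z-a)^{\rho_a}$, where $S\subset\CC$ is finite
and contains $0$. Set
\[
 L_t(f)=\int\frac{dz}{2\pi iz}f(z)w(z)e^{tz},\qquad L_i=L_{t_i},\qquad
 w_k(t)=L_t(z^{-k}).
\]
The contour avoids $0$. We assume that $w$ is continuous along it, and that
$\Re\rho_a>0$ if it meets $a\in S$. It is either closed or ends at points of $S$.
With $\Delta(y)=\prod_{j<k}(y_k-y_j)$, and $y_1,\dots,y_N$ the eigenvalues of $T$, put
\begin{equation}\label{det}
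 I^\epsilon_\bn=\prod_{j=0}^{N-1}j!\;
 \frac{\det[w_{k-1-\epsilon}(y_j)]_{j,k=1}^N}{\Delta(y)},
\end{equation}
taking a limit where eigenvalues coincide. On the unit circle this agrees with
(\ref{I}), by the Harish-Chandra--Itzykson--Zuber formula and Andr\'eief's identity
\cite{Fo}. The Desnanot--Jacobi identity, applied to the last two rows and the two
extreme columns, gives
\[
 (t_j-t_i)I^\epsilon_{\bn+e_i+e_j}I^{\epsilon-1}_\bn=(N+1)
 \big(I^\epsilon_{\bn+e_i}I^{\epsilon-1}_{\bn+e_j}
     -I^{\epsilon-1}_{\bn+e_i}I^\epsilon_{\bn+e_j}\big).
\]
The cases $\epsilon=0,1$ show that for $i\ne j$ (compare \cite{VK})
\begin{equation}\label{quad}
 r^{+i+j}=-\bar r\,\frac{r^{+i}-r^{+j}}{\bar r^{+i}-\bar r^{+j}},\qquad
 \frac{\tau^{+i+j}\tau}{\tau^{+i}\tau^{+j}}
 =-(N+1)\frac{\bar r^{+i}-\bar r^{+j}}{(t_i-t_j)\bar r}.
\end{equation}

Assume now that $\tau$ is non-zero at the multi-indices which occur. Let
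$\mathcal V$ consist of the rational functions $f$ with a pole of order at most $N$
at $0$, at most simple poles at $\infty$ and the other points of $S$, no other poles,
and $L_i(z^kf)=0$ for $0\le k\le n_i-2$ and all $i$. Let
$\mathcal I=\{1,\dots,m,\infty\}$, a set of labels regarded as disjoint from $S$. To
each $\alpha\in S\cup\mathcal I$ attach two linear forms
$\lambda_\alpha,\sigma_\alpha$ on $\mathcal V$:
\begin{center}
\begin{tabular}{ll}
$\alpha=0$: & the coefficients of $z^{-N}$ and $z^{1-N}$ at $0$;\\
$\alpha=a\in S\setminus\{0\}$: & the coefficients of $(z-a)^{-1}$ and $1$ at $a$;\\
$\alpha=\infty$: & the coefficients of $z$ and $1$ at $\infty$;\\
$\alpha=i\le m$: & $L_i(z^{n_i-1}f)$ and $L_i(z^{n_i}f)$.
\end{tabular}
\end{center}
If $n_i=0$ the form $\lambda_i$ is omitted. A function killed by all the
$\lambda_\alpha$ lies in the span of $1,\dots,z^{1-N}$ and satisfies $N$ linear
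equations whose determinant is a non-zero multiple of $\tau$. It therefore vanishes.
By a dimension count the $\lambda_\alpha$ are coordinates on $\mathcal V$. Let
$f_\alpha$ be the dual basis, with $f_i=0$ if $n_i=0$, and define
\[
 \beta_{\alpha\gamma}=\sigma_\alpha(f_\gamma),\qquad\alpha\ne\gamma .
\]
The functions $z^{N-1}f_\infty$ and $z^Nf_0$ are multiple analogues of the monic
Szeg\H{o} polynomial and its reciprocal. Cramer's rule gives
\begin{equation}\label{cramer}
 \beta_{0\infty}=r,\qquad\beta_{\infty0}=\bar r,\qquad
 \beta_{i0}=\frac{n_i!}{N!}\frac{\tau^{+i}}{\tau}\prod_{j\ne i}(t_i-t_j)^{n_j}.
\end{equation}
For the last formula, note that $N!\,\tau L_t(f_0)$ equals $\prod_j(t-t_j)^{n_j}$
times the value of $I^0$ at $T\oplus t$, and differentiate $n_i$ times at $t=t_i$.

\begin{proposition}
Let a prime refer to $\bn+e_i$. For distinct $\alpha,\gamma\notin\{0,i\}$,
\begin{equation}\label{pivot}
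 \beta'_{\alpha\gamma}=\beta_{\alpha\gamma}
   -\frac{\beta_{\alpha0}\beta_{i\gamma}}{\beta_{i0}},\quad
 \beta'_{0\gamma}=-\frac{\beta_{i\gamma}}{\beta_{i0}},\quad
 \beta'_{\alpha i}=\frac{\beta_{\alpha0}}{\beta_{i0}},\quad
 \beta'_{0i}=\frac1{\beta_{i0}}.
\end{equation}
Consequently, with $n_i\ge1$ in the last two formulae,
\begin{equation}\label{dict}
 r^{+i}=-\frac{\beta_{i\infty}}{\beta_{i0}},\qquad
 \bar r^{-i}=\frac{\beta_{\infty i}}{\beta_{0i}},\qquad
 v_i:=\beta_{0i}\beta_{i0}=\frac{n_i}N\frac{\tau^{+i}\tau^{-i}}{\tau^2}.
\end{equation}
\end{proposition}

\begin{proof}
The functions $f_0/\beta_{i0}$ and $f_\gamma-\beta_{i\gamma}f_0/\beta_{i0}$ have the
defining properties of $f_i'$ and $f_\gamma'$. Since $\sigma_0'=\lambda_0$, and
$\sigma'_\alpha=\sigma_\alpha$ for $\alpha\ne0,i$, this gives (\ref{pivot}). Using
(\ref{pivot}) and (\ref{cramer}) at $\bn$ and at $\bn-e_i$ gives (\ref{dict}).
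\end{proof}

\begin{proposition}
Put $t_\infty=0$, $n_\infty=-\sum_a\rho_a$, $\theta_0=\rho_0-N$, and
$\theta_a=\rho_a$ for $a\ne0$. For $a,b\in S$ and $i,j\in\mathcal I$,
\begin{align}
 \sum_{l\in\mathcal I}\beta_{bl}\beta_{la}&=(b-a)\beta_{ba}+\delta_{ab},\label{sa}\\
 \sum_{c\in S}\theta_c\beta_{jc}\beta_{ci}&=(t_i-t_j)\beta_{ji}-n_i\delta_{ij}.
 \label{sb}
\end{align}
The first term on the right is absent when the two labels agree.
\end{proposition}

\begin{proof}
The function $(z-a)f_a$ lies in $\mathcal V$. Its coordinates are $\lambda_b=0$ for
$b\in S$ and $\lambda_l=\beta_{la}$ for $l\in\mathcal I$. So it equals
$\sum_l\beta_{la}f_l$, and applying $\sigma_b$ gives (\ref{sa}).

Next let $g=df_i/dz+(t_i+w'/w-1/z)f_i$. Integration by parts shows
\[
 L_j(z^kg)=(t_i-t_j)L_j(z^kf_i)-kL_j(z^{k-1}f_i),\qquad j\le m.
\]
From this and the expansion at $\infty$ we see that $g\in\mathcal V$, that
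$\lambda_j(g)=0$ for $j\in\mathcal I$, and that $\sigma_j(g)$ is the right side of
(\ref{sb}). The expansion at $c\in S$ gives $\lambda_c(g)=\theta_c\beta_{ci}$. Hence
$g=\sum_c\theta_c\beta_{ci}f_c$, and applying $\sigma_j$ gives (\ref{sb}).
\end{proof}

\section{The \PV{} System}

We return to $w(z)=z^{-\nu}(1+z)^{\mu+\nu}$. The Schur function extension of the
Morris integral \cite[Ch.~12]{Fo} states that
\[
 \langle s_\kappa(U)\det w(U)\rangle_{U(N)}
 =M_N(-1)^{|\kappa|}s_\kappa(1^N)\frac{[-\nu]_\kappa}{[N+\mu]_\kappa},\qquad
 M_N=\prod_{j=0}^{N-1}\frac{j!\,\Gamma(\mu+\nu+1+j)}{\Gamma(\mu+1+j)\Gamma(\nu+1+j)}.
\]
Expand $e^{{\rm Tr}\,TU}=\sum_\kappa s_\kappa(TU)/h_\kappa$. Averaging $U$ over its
conjugacy class turns $s_\kappa(TU)$ into $s_\kappa(T)s_\kappa(U)/s_\kappa(1^N)$,
and we obtain the known formula
\begin{equation}\label{F}
 \tau=M_N\,\FF(-\nu;N+\mu;-T).
\end{equation}
Replacing $(\mu,\nu)$ by $(\mu+\epsilon,\nu-\epsilon)$ gives $I^\epsilon_\bn$.

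Introduce the abbreviations
\begin{gather*}
 K=N+\nu,\qquad G=Kr\bar r+\mu,\\
 A_i=t_ir^{+i}+Kr,\qquad B_j=t_j\bar r^{-j}+K\bar r,\qquad D_{ij}=KG-A_iB_j .
\end{gather*}
Wherever $\bar r^{-j}$ occurs, $j$ is restricted to indices with $n_j\ge1$.

\begin{theorem}\label{rec}
As meromorphic functions of $\mu,\nu,t_1,\dots,t_m$, the coefficients (\ref{r})
satisfy
\begin{gather}
 G\sum_j\frac{n_j}{D_{jj}}=1-r\bar r,\label{Ra}\\
 (K+1)\bar r^{+i}=(t_ir^{+i}\bar r-\mu)
   \Big(\bar r+\sum_j\frac{n_jB_j}{D_{jj}}\Big)-t_i\bar r,\label{Rb}\\
 \bar r^{+i-j}=\bar r-\frac{(t_i-t_j)G\,\bar r^{-j}}{D_{ij}},\qquad
 r^{+i+j}=-\bar r\,\frac{r^{+i}-r^{+j}}{\bar r^{+i}-\bar r^{+j}}\qquad(i\ne j).
 \label{Rc}
\end{gather}
The average $\tau$ is recovered from (\ref{quad}) and
$\tau^{+i}\tau^{-i}/\tau^2=NG/D_{ii}$. The initial values at $\bn=0$ are
\[
 r=\bar r=\tau=1,\qquad\tau^{+i}=w_0(t_i),\qquad r^{+i}=-w_{-1}(t_i)/w_0(t_i).
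\]
\end{theorem}

\begin{proof}
By (\ref{F}), at $T=0$ we have $G=\mu(N+\mu+\nu)/(N+\mu)$ and $D_{ij}=K\mu$. Also the
linear part of $\bar r^{+i}-\bar r^{+j}$ is a non-zero multiple of $t_i-t_j$. So no
denominator vanishes identically. By analytic continuation we may take the parameters
generic with $\Re(\mu+\nu)>0$.

Write $*$ for the point $-1$ of $S=\{0,-1\}$. Then $\theta_0=-K$,
$\theta_*=\mu+\nu$ and $n_\infty=-\mu$. By (\ref{cramer}) and (\ref{dict}), the cases
of (\ref{sb}) in which a label equals $\infty$ read
\begin{equation}\label{star}
 \theta_*\beta_{\infty*}\beta_{*\infty}=G,\qquad
 \theta_*\beta_{i*}\beta_{*\infty}=\beta_{i0}A_i,\qquad
 \theta_*\beta_{\infty*}\beta_{*j}=\beta_{0j}B_j .
\end{equation}
Thus $\theta_*\beta_{i*}\beta_{*j}=\beta_{i0}\beta_{0j}A_iB_j/G$, and the other cases
of (\ref{sb}) become
\begin{equation}\label{vb}
 v_j=\frac{n_jG}{D_{jj}},\qquad
 \beta_{ij}=\frac{\beta_{i0}\beta_{0j}D_{ij}}{(t_i-t_j)G}\quad(i\ne j).
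\end{equation}
The first of these gives the formula for $\tau^{+i}\tau^{-i}$. It also gives
(\ref{Ra}), because (\ref{sa}) with $a=b=0$ says $\sum_jv_j+r\bar r=1$. By
(\ref{pivot}) and (\ref{dict}),
\[
 \bar r^{+i-j}=\beta'_{\infty j}/\beta'_{0j}
 =\bar r-\beta_{\infty j}\beta_{i0}/\beta_{ij}.
\]
With (\ref{vb}) this is the first equation of (\ref{Rc}). The second is in
(\ref{quad}).

For (\ref{Rb}) put $E=\bar r+\sum_jn_jB_j/D_{jj}$. Equation (\ref{sa}) with $a=0$,
$b=-1$, together with (\ref{star}) and (\ref{vb}), gives
$\beta_{*0}=-\beta_{*\infty}E$. Then (\ref{pivot}) yields
\[
 \beta'_{*\infty}=\beta_{*\infty}(1-r^{+i}E),\qquad
 \beta'_{\infty*}=\beta_{\infty*}\Big(1-\frac{\bar rA_i}G\Big)
 =\beta_{\infty*}\frac{\mu-t_ir^{+i}\bar r}G .
\]
Multiply these, and use the first equation of (\ref{star}) at $\bn$ and at
$\bn+e_i$. The result is
\[
 (K+1)r^{+i}\bar r^{+i}+\mu=(\mu-t_ir^{+i}\bar r)(1-r^{+i}E).
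\]
Subtracting $\mu$ and dividing by $r^{+i}$ gives (\ref{Rb}).
\end{proof}

These equations form a closed system for the $2m+2$ quantities
$r,\bar r,r^{+j},\bar r^{-j}$. In passing from $\bn$ to $\bn+e_i$, (\ref{Rb}) and
(\ref{Rc}) supply every new quantity except $r^{+i+i}$. That one is found from
(\ref{Ra}) at $\bn+e_i$, which is fractional linear in it. A step takes $O(m)$
operations. The variables are subject to the constraint (\ref{Ra}), and the equations
are invariant under $(r,\bar r)\mapsto(cr,\bar r/c)$. Modulo this scaling $2m$
variables remain, and we call this number the order.

For $m=1$, equation (\ref{Ra}) rearranges to
\[
 (1-r_N\bar r_N)(tr_{N+1}+Kr_N)(t\bar r_{N-1}+K\bar r_N)
 =(Kr_N\bar r_N+\mu)(\nu-Kr_N\bar r_N).
\]
This implies $EA_1=\nu+tr_{N+1}\bar r_N$, so (\ref{Rb}) becomes
\[
 \big[(K+1)\bar r_{N+1}+t\bar r_N\big](tr_{N+1}+Kr_N)
 =(tr_{N+1}\bar r_N-\mu)(tr_{N+1}\bar r_N+\nu).
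\]
These are the two equations of \cite[Theorem 4.1]{FW}, the second with $N$ replaced
by $N+1$.

\section{The Order of the \PV{} System}

A zero eigenvalue of $T$ only shifts $\mu$ in the hypergeometric function (\ref{F}),
so we now take the $t_i$ non-zero.

\begin{theorem}\label{ord}
Fix distinct non-zero $t_1,\dots,t_m\in\CC$, and $\mu,\nu\in\CC$ with
$\Re(\mu+\nu)>-1$ and $\nu\notin\ZZ$. Then $r$ is finite and non-zero for large $N$,
and no non-zero complex polynomial in $3m$ variables vanishes at
\[
 (n_1,\dots,n_m,\ r^{+1}/r,\dots,r^{+m}/r,\ r^{-1}/r,\dots,r^{-m}/r)
\]
for all $\bn$ with $\min n_i$ sufficiently large.
\end{theorem}

To see what this means for the order, suppose that the ratios $r^{+i}/r$ are rational
functions of $\bn$ and of $d$ variables which obey first order rational recurrences in
$\bn$. The $2m$ ratios of the theorem, taken at $\bn+(1,\dots,1)$, are then rational
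in $\bn$ and the $d$ variables at $\bn$. Hence $d\ge2m$.

The proof continues the series (\ref{hyp}) to complex multiplicities. A relation
valid at the integers persists there. The residues at distant poles then force its
gradient to be orthogonal to $2m$ independent vectors.

Put $x_i=-t_i$. For $\bn\in\CC^m$ let $N=\sum n_i$, let $s_\kappa(\bn)$ be the Schur
function at the power sums $p_l=\sum_in_ix_i^l$, and let
\[
 F(a,b;\bn)=\sum_\kappa\frac{[a]_\kappa}{[b]_\kappa}\frac{s_\kappa(\bn)}{h_\kappa},
\]
summed over all partitions. Below, $C$ denotes positive constants whose value may
change.

\begin{proposition}\label{est}
Let $\langle b\rangle_\kappa=\prod_{(i,j)\in\kappa}\max(1,|b+j-i|)$ and $d=|\kappa|$.
If $|b|\ge1$, and $a$, the $x_i$ and the $n_i/b$ are bounded, then
\[
 \frac{|[a]_\kappa|}{h_\kappa}\le C^d,\qquad
 \frac{|s_\kappa(\bn)|}{\langle b\rangle_\kappa}\le\frac{C^d}{\sqrt{d!}},\qquad
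 \frac{|s_\kappa(\bn)|}{\langle b\rangle_\kappa}\le\frac{C^d}{h_\kappa}
 \quad\text{if }d\le5|b|.
\]
\end{proposition}

\begin{proof}
In the notation of \cite{Ma}, $s_\kappa=\sum_\rho\chi^\kappa_\rho p_\rho/z_\rho$, where
\[
 |\chi^\kappa_\rho|\le d!/h_\kappa,\qquad\sum_\rho(\chi^\kappa_\rho)^2/z_\rho=1,\qquad
 \sum_\rho n^{\ell(\rho)}/z_\rho=(n)_d/d!.
\]
With $n=\sum|n_i|$ and $R=\max|x_i|$, the triangle and Cauchy--Schwarz inequalities
give
\[
 |s_\kappa(\bn)|\le R^d(n)_d/h_\kappa,\qquad|s_\kappa(\bn)|^2\le R^{2d}(n^2)_d/d! .
\]
The second bound applied to $p_l=a$, for which $s_\kappa=[a]_\kappa/h_\kappa$, proves
the first claim. For the others it suffices to show that
$\langle b\rangle_\kappa\ge(B/6e)^d$, where $B=\max(|b|,\sqrt d)$.

Order the factors of $\langle b\rangle_\kappa$ as $y_1\le\dots\le y_d$. If the
diagonal $j-i=c$ of $\kappa$ has $g$ cells, then $g(g+|c|)\le d$. So if $y_l\le B/2$,
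the first $l$ factors come from at most $3y_l$ diagonals, each with at most $2d/B$
cells. Thus $y_l\ge lB/6d$, and this also holds if $y_l>B/2$. Now multiply over $l$.
\end{proof}

Fix $\gamma\in\CC$ and $a_0,a_1\notin\ZZ$ with $a_1-a_0\in\{0,1\}$. For
$\alpha=(\epsilon,\sigma e_i)$, where $\epsilon\in\{0,1\}$ and $\sigma\in\{0,\pm1\}$,
define
\begin{equation}\label{X}
 F_\alpha=F(a_\epsilon,N+\gamma+\epsilon+\sigma;\bn+\sigma e_i),\qquad
 X_i^\pm=\frac{F_{(1,\pm e_i)}F_{(0,0)}}{F_{(0,\pm e_i)}F_{(1,0)}}.
\end{equation}
We write $\bn=N\bu$, with $\bu$ in the hyperplane
$\mathcal H=\{\bu\in\CC^m:\sum u_i=1\}$, and put $\bar x=\sum u_ix_i$.

Call a partial sum of the series $F_\alpha$ \emph{admissible} if it contains all terms
with $|\kappa|\le|N|/2$, and the factors $b+j-i$ in its denominators stay at a fixed
positive distance from $0$. The whole series is admissible when
${\rm dist}(N+\gamma,\ZZ)>1/4$. If the $n_i$ are positive integers and $\gamma$ is
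not a negative integer, so is the sum over partitions with at most $N+\sigma$ parts.
We call the latter the \emph{lattice value} of $F_\alpha$; it is a value of
(\ref{hyp}).

\begin{proposition}\label{gev}
There are entire functions $c_{\alpha,l}$ on $\mathcal H$, with
$c_{\alpha,0}=e^{a_\epsilon\bar x}$, such that every admissible partial sum
$F^\circ_\alpha$ satisfies
\begin{equation}\label{G}
 \Big|F^\circ_\alpha-\sum_{l<j}c_{\alpha,l}(\bu)N^{-l}\Big|\le C^{j+1}j!\,|N|^{-j},
 \qquad j\ge0,
\end{equation}
for $\bu$ in a compact set and $|N|$ large, uniformly in $j$.
\end{proposition}

\begin{proof}
There are at most $2^d$ partitions of $d$. So by Proposition \ref{est} the terms of
$F^\circ_\alpha$ with $|\kappa|=d$ have a sum bounded by $\eta_d=C^d/\sqrt{d!}$. The
corresponding part of $F_\alpha$ is polynomial in $\bu$. It is holomorphic in $N$ and
bounded by $\eta_d$ for $|N|\ge\varrho_d:=d+C$. Its coefficient of $N^{-l}$ is
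therefore at most $\eta_d\varrho_d^l$, and we let $c_{\alpha,l}$ be the sum of these
coefficients over $d$.

Degree $d$ contributes at most $3\eta_d(2\varrho_d/|N|)^j$ to (\ref{G}). For
$|N|\ge2\varrho_d$ this follows by summing the tail of the expansion, and otherwise
by bounding each term separately. Since $\varrho_d^j\le j!\,e^{\varrho_d}$, summing
over $d$ proves (\ref{G}). Finally $s_\kappa/[b]_\kappa\to\bar x^d/h_\kappa$ as
$N\to\infty$, and $\sum_{|\kappa|=d}[a]_\kappa/h_\kappa^2=a^d/d!$. This gives
$c_{\alpha,0}$.
\end{proof}

Let $\mathcal A$ be the ring of Laurent polynomials in $2m$ indeterminates $X_i^\pm$
over $\CC[\bn]$. Substituting the formal series of Proposition \ref{gev} into
(\ref{X}) maps $\Phi\in\mathcal A$ to a Laurent series $\hat\Phi$ in $1/N$ with entire
coefficients on $\mathcal H$. The kernel $\fp$ of this map is a prime ideal, and
$\fp\cap\CC[\bn]=0$.

\begin{proposition}\label{cont}
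{\rm(i)} If $\Phi$ vanishes on the lattice values whenever $\min n_i$ is large, then
$\Phi\in\fp$.

{\rm(ii)} If $\Phi\in\fp$, then $\Phi$ vanishes on the functions (\ref{X}) for $\bu$
in a compact set, $|N|$ large and ${\rm dist}(N+\gamma,\ZZ)>1/4$.
\end{proposition}

\begin{proof}
(i) By (\ref{G}) the coefficients of $\hat\Phi$ vanish at all positive rational
$\bu$, and hence identically.

(ii) Multiply $\Phi$ by a monomial in the $F_\alpha$ and $1/N$ to obtain a polynomial
$g$ in these quantities and $\bu$. Gevrey estimates of the form (\ref{G}) are
preserved by sums and products, so $|g|\le C^{j+1}j!|N|^{-j}$ for all $j$. Optimising
over $j$ gives $g=O(e^{-|N|/C})$ in a half-plane $\Im N\ge C$. A holomorphic function
with this property is zero \cite[\S5.8]{Ti}. The stated region of the $N$-plane is
connected, so $g=0$ throughout it.
\end{proof}

Put $\Phi_i^\pm=X_i^\pm\,\partial\Phi/\partial X_i^\pm$, and call $\Phi\in\fp$
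\emph{regular} if some $\Phi_i^\pm\notin\fp$. In that case there is an integer $p$
such that
\[
 \hat\Phi_i^\pm=N^p\big(\phi_i^\pm(\bu)+O(1/N)\big),
\]
where the entire functions $\phi_i^\pm$ are not all zero.

We study $\Phi$ near points with $N+\gamma=-k$, where $k$ is a large integer. The
lower parameter of $F_\alpha$ there is $-k_\alpha$, with
$k_\alpha=k-\epsilon-\sigma$. Let $P_\alpha$ be the sum of the terms of $F_\alpha$
with $\kappa_1\le k_\alpha$. Write $\Phi[P]$ for the value of $\Phi$ when each
$F_\alpha$ in (\ref{X}) is replaced by $P_\alpha$. Let $\mathcal U$ be the set of real
$\bu\in\mathcal H$ with $u_2,\dots,u_m>0$ and $\sum_{j\ge2}u_j(1+|x_1/x_j|)<1/4$. For
$\bu\in\mathcal U$ consider the points
\begin{equation}\label{seq}
 n_j=-\lfloor ku_j\rfloor\quad(j\ge2),\qquad N+\gamma=-k .
\end{equation}

\begin{proposition}\label{res}
Let $\Phi\in\fp$ be regular. The equation
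\begin{equation}\label{orth}
 \sum_{i=1}^m\frac{\phi_i^+(\bu)}{y-x_i}=0
\end{equation}
holds in each of the following cases:
\begin{enumerate}
\item[(a)] $\bu\in\mathcal H$, $y\notin\{x_1,\dots,x_m\}$ and $\sum_iu_i/(y-x_i)=0$;
\item[(b)] $\bu\in\mathcal H$, $y=0$, and $\gamma$ is not a negative integer;
\item[(c)] $\bu\in\mathcal U$, $y=0$, $\gamma$ is a negative integer, and
$\Phi[P]=0$ at the points (\ref{seq}) for all large $k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take a sequence of points $\bn$ with $N+\gamma=-k$ and $\bn/N\to\bu$. Evaluate all
functions at $\bn+\zeta e_1$, $|\zeta|\le1/2$. On this disc $P_\alpha$ is holomorphic
and admissible, so it is bounded and bounded away from zero. Let
$J_\alpha(\zeta)/\zeta$ be the sum of the terms of $F_\alpha$ with
$\kappa_1>k_\alpha\ge\kappa_2$ and $|\kappa|\le4k$. Then $J_\alpha$ is holomorphic on
the disc. Since $h_\kappa\ge\kappa_1!\kappa_2!$ and $(4k)!\ge k!^4$, Proposition
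\ref{est} shows that on $|\zeta|=1/2$
\[
 J_\alpha=O(C^k/k!),\qquad F_\alpha=P_\alpha+J_\alpha/\zeta+O(C^k/k!^2).
\]
Put $\Phi_\alpha=F_\alpha\,\partial\Phi/\partial F_\alpha$. Each $\Phi_\alpha$ is an
integer combination of the $\Phi_i^\pm$, and $\Phi_{(1,e_i)}=\Phi_i^+$. Proposition
\ref{cont}(ii) and Taylor's formula give
\begin{equation}\label{taylor}
 \Phi[P]+\frac1\zeta\sum_\alpha\Phi_\alpha[P]\frac{J_\alpha}{P_\alpha}
 =O(C^k/k!^2),\qquad|\zeta|=1/2 .
\end{equation}
Integrating around the circle,
\begin{equation}\label{lin}
 \sum_\alpha\Phi_\alpha[P]\frac{J_\alpha}{P_\alpha}\Big|_{\zeta=0}=O(C^k/k!^2).
\end{equation}
By Proposition \ref{gev}, $\Phi_\alpha[P]=O(k^p)$,
$N^{-p}\Phi_i^+[P]\to\phi_i^+(\bu)$ and $P_{(1,e_i)}\to e^{a_1\bar x}$. Thus
(\ref{orth}) follows at $y=y_0$ if we find $\Lambda_k$ with
$|\Lambda_k|\ge C^{-k}/k!$ such that
\begin{equation}\label{goal}
 J_{(1,e_i)}(0)=\Lambda_k\Big(\frac1{y_0-x_i}+o(1)\Big),\qquad
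 J_\alpha(0)=o(\Lambda_k)\ \text{ for all other }\alpha .
\end{equation}

To compute $J_\alpha$ write $\kappa=(L,\lambda)$ with $L=k_\alpha+1+l$. Expanding the
Jacobi--Trudi determinant along its first row gives Bernstein's formula
\cite[\S I.5]{Ma},
\[
 s_{(L,\lambda)}=\oint\frac{dy}{2\pi i}\,y^{L-1}
 \exp\Big(\sum_{j\ge1}\frac{p_j}{jy^j}\Big)\,\tilde s_\lambda .
\]
The contour is a large circle, and $\tilde s_\lambda$ is taken at the power sums
$p_j-y^j$. With $b=\zeta-k_\alpha$ we have
$[b]_\kappa=(b)_{k_\alpha}\,\zeta\,(1+\zeta)_l\,[b-1]_\lambda$. Therefore
\begin{equation}\label{J}
 J_\alpha(\zeta)=\frac{(a_\epsilon)_{k_\alpha+1}}{(b)_{k_\alpha}(k_\alpha+1)!}
 \oint\frac{dy}{2\pi i}\,\frac{W(y)}{y^\epsilon(y-x_i)^\sigma}
 \Big(1-\frac{x_1}y\Big)^{-\zeta}g_\alpha(y,\zeta),
\end{equation}
where $W(y)=y^k\prod_j(1-x_j/y)^{-n_j}$ and $g_\alpha$ is the polynomial in $y$
\[
 g_\alpha=\sum_{\substack{l\ge0,\ \lambda_1\le k_\alpha\\L+|\lambda|\le4k}}
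 \frac{(a_\epsilon+k_\alpha+1)_l}{(k_\alpha+2)_l}\cdot
 \frac{L!\,h_\lambda}{h_{(L,\lambda)}}\cdot\frac{y^l}{(1+\zeta)_l}\cdot
 \frac{[a_\epsilon-1]_\lambda\,\tilde s_\lambda}{[b-1]_\lambda\,h_\lambda}.
\]
The first two factors tend to $1$ as $k\to\infty$, and are bounded by $2^l$ and $1$.
The last is bounded by Proposition \ref{est}, with $y$ as a further variable of
multiplicity $-1$. By dominated convergence
\[
 g_\alpha(y,0)\to e^{y+(a_\epsilon-1)\bar x}
\]
locally uniformly in $y$. The prefactor in (\ref{J}) at $\zeta=0$ is asymptotic to
\begin{equation}\label{pre}
 \frac{(-1)^k}{k!}\,(-k)^{\epsilon+\sigma}\frac{k^{a_\epsilon-1}}{\Gamma(a_\epsilon)}.
\end{equation}
This is non-zero because $a_\epsilon\notin\ZZ$. Its order for $\epsilon=\sigma=1$
exceeds that for every other pair by at least a factor $k$.

(a) There is nothing to prove for $m=1$. Otherwise take $\bn=N\bu$, so that
\[
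 W=e^{kV(y)}\prod_j(1-x_j/y)^{\gamma u_j},\qquad V(y)=\log y+\sum_ju_j\log(1-x_j/y),
\]
and $V'(y)=\sum_ju_j/(y-x_j)$. For $\bu=e_1+c(e_1-e_2)/(x_2-x_1)$ with $c$ large and
positive,
\[
 V(c\xi)=\log c+\log\xi+1/\xi+O(1/c)
\]
near $|\xi|=1$. The function $\log\xi+1/\xi$ has a simple critical point at $\xi=1$,
where its real part on the unit circle has a unique and non-degenerate maximum. So
for a fixed large $c$, and all nearby $\bu$, the function $V$ has a simple critical
point $y_0$ with the same property on the circle $|y|=|y_0|$. This circle encloses all
the $x_j$. By Laplace's method the integral in (\ref{J}) at $\zeta=0$ is
\[
 \Big(\frac{e^{y_0+(a_\epsilon-1)\bar x}}{y_0^\epsilon(y_0-x_i)^\sigma}+o(1)\Big)
 \oint\frac{dy}{2\pi i}W(y),
\]
and the last integral has modulus at least $C^{-k}$. With (\ref{pre}) this proves
(\ref{goal}).

The pairs $(\bu,y)$ in (a) form a bundle of affine spaces over
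$\CC\setminus\{x_1,\dots,x_m\}$, hence a connected complex manifold. We have proved
(\ref{orth}) on a non-empty open subset, so it holds everywhere.

(b) Take $\bu\in\mathcal U$ and the points (\ref{seq}). As $-n_j$ is a positive
integer for $j\ge2$, the integrand is holomorphic off the segment $[0,x_1]$. Near the
segment,
\[
 W=W_k\,(-y/x_1)^{-\gamma}\prod_j(1-y/x_j)^{-n_j},\qquad|W_k|\ge C^{-k},
\]
with $W_k$ constant. Shrink the contour to a loop which starts at $x_1$, follows the
segment, circles $0$ at distance $|x_1|/k$ and returns. Put $y=x_1\xi/k$. By the
definition of $\mathcal U$, the product over $j$ is bounded by $Ce^{-|\xi|/2}$ on the
loop. It tends to $e^{-\omega\xi}$, where $\omega=\sum_ju_jx_1/x_j$ has positive real
part. By dominated convergence the integral in (\ref{J}) at $\zeta=0$ is
\begin{equation}\label{end}
 W_k\,k^{\gamma+\epsilon-1}\big(d_\epsilon(-x_i)^{-\sigma}+o(1)\big),
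\end{equation}
with $d_\epsilon$ independent of $i$ and $\sigma$. By Hankel's formula $d_\epsilon$
is a non-zero multiple of $1/\Gamma(\gamma+\epsilon)$, so $d_1\ne0$. This proves
(\ref{goal}) with $y_0=0$. Equation (\ref{orth}) extends from $\mathcal U$ to
$\mathcal H$ by analyticity.

(c) Now every $-n_j$ is a positive integer, and at $\zeta=0$ the integrand of
(\ref{J}) is a polynomial $q(y)$. So $J_\alpha(0)=0$. Integrate (\ref{taylor}) against
$d\zeta/\zeta$ and use $\Phi[P]=0$ at $\zeta=0$. This gives (\ref{lin}) with
$J_\alpha'(0)$ in place of $J_\alpha(0)$. On differentiating (\ref{J}), only the factor
$(1-x_1/y)^{-\zeta}$ contributes, and
\[
 -\oint\frac{dy}{2\pi i}\log(1-x_1/y)\,q(y)=\int_0^{x_1}q(y)\,dy .
\]
The scaling used in (b) again gives (\ref{end}), with $d_\epsilon$ now a non-zero
multiple of $\int_0^\infty\xi^{-\gamma-\epsilon}e^{-\omega\xi}d\xi\ne0$. Hence
(\ref{goal}) holds for the $J'_\alpha(0)$ with $y_0=0$.
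\end{proof}

Transposing $\kappa$ shows, term by term, that $F$ is invariant under
$(a,b,\bn,x)\mapsto(-a,-b,-\bn,-x)$. Hence the substitution
\begin{equation}\label{conj}
 (a_0,a_1,\gamma,\bn,x)\mapsto(-a_1,-a_0,-\gamma-1,-\bn,-x)
\end{equation}
sends $F_{(\epsilon,\sigma e_i)}$ to $F_{(1-\epsilon,-\sigma e_i)}$ and $X_i^\pm$ to
$1/X_i^\mp$, and it fixes $\bu$. Proposition \ref{res} for the transformed data thus
gives (\ref{orth}) with $\phi^-$ in place of $\phi^+$.

\begin{proposition}\label{ind}
If $\gamma$ is not a negative integer, no non-zero $\Phi\in\mathcal A$ vanishes on the
lattice values for all $\bn$ with $\min n_i$ large.
\end{proposition}

\begin{proof}
As $\bu$ ranges over $\mathcal H$, the numerator of $\sum_iu_i/(y-x_i)$ ranges over
all monic polynomials of degree $m-1$. For generic $\bu$ its roots are therefore
distinct and different from $0,x_1,\dots,x_m$. The numerator in (\ref{orth}) has
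degree at most $m-1$. So for any regular element of $\fp$, cases (a) and (b) give
$\phi^+=0$, and the transformed case (a) gives
\begin{equation}\label{prop}
 \phi^-(\bu)=c(\bu)\,\bu,\qquad c(\bu)\ne0,
\end{equation}
for generic $\bu$. In particular $\phi_1^-\ne0$.

It follows that no non-zero element of $\fp$ is free of $X_1^-$. Indeed, a polynomial
of least total degree in the $X_i^\pm$ among such elements would be regular, with
$\phi_1^-=0$. So $\fp$ has height at most one.

Suppose now that $\Phi$ as in the statement exists. Then $\fp\ne0$ by Proposition
\ref{cont}(i). As $\mathcal A$ has unique factorisation, $\fp=(\Psi)$ for an
irreducible polynomial $\Psi$ involving $X_1^-$. This polynomial does not divide
$\partial\Psi/\partial X_1^-$, so it is regular. We claim that its leading
coefficients satisfy
\begin{equation}\label{last}
 \sum_i\phi_i^-(\bu)/x_i=0\qquad\text{on }\mathcal H .
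\end{equation}
If $\gamma\notin\ZZ$, this is the transformed case (b).

If $\gamma\in\ZZ_{\ge0}$, write $\Phi=\Psi^l\Theta$ with $\hat\Theta\ne0$. Take
$\bu\in\mathcal U$ at which the leading coefficient of $\hat\Theta$ is non-zero; such
$\bu$ are dense in $\mathcal U$. The points (\ref{seq}) for the transformed data
correspond to integer points $\bn$ with $\min n_i\to\infty$. The sums $P_\alpha$
correspond to sums over partitions with at most $N+\sigma+\gamma+\epsilon$ parts.
These are the lattice values, because $s_\kappa(\bn+\sigma e_i)$ vanishes when $\kappa$
has more than $N+\sigma$ parts. On them $\Theta\ne0$ for large $k$, by Proposition
\ref{gev}, and so $\Psi=0$. The transformed case (c) now gives (\ref{last}) at these
$\bu$, and hence everywhere.

Since $\sum_iu_i/x_i$ is not identically zero on $\mathcal H$, (\ref{last})
contradicts (\ref{prop}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{ord}]
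If $\mu$ is not a negative integer, (\ref{F}) gives
\[
 r=(-1)^N\frac{(\nu)_N}{(\mu+1)_N}\frac{\FF(1-\nu;N+\mu+1;-T)}{\FF(-\nu;N+\mu;-T)} .
\]
Take $(a_0,a_1,\gamma)=(-\nu,1-\nu,\mu)$. Then $r^{\pm i}/r$ is the lattice value of
$X_i^\pm$ times a non-zero rational function of $N$.

Let $\mu=-q$ with $q\in\ZZ_{\ge0}$. With $l_i=\kappa_i+N-i$ we have
\[
 [N+\mu]_\kappa\prod_{j=0}^{N-1}\Gamma(\mu+1+j)=\prod_i\Gamma(\mu+1+l_i),\qquad
 h_\kappa=\frac{\prod_il_i!}{\prod_{i<j}(l_i-l_j)} .
\]
So only the partitions $\kappa=\lambda+(q^N)$ survive in (\ref{F}), and summing over
$\lambda$ gives
\[
 \tau=\prod_{j=0}^{N-1}\frac{j!}{(j+q)!}\,(\det T)^q\,\FF(q-\nu;N+q;-T).
\]
For $q\ge1$ it follows that
\[
 r=\frac{(-1)^N(q)_N}{\det T}\frac{\FF(q-\nu;N+q-1;-T)}{\FF(q-\nu;N+q;-T)} .
\]
Take $(a_0,a_1,\gamma)=(q-\nu,q-\nu,q-1)$. Then $r^{\pm i}/r$ is the lattice value of
$1/X_i^\pm$ times a non-zero rational function of $N$.

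In both cases Proposition \ref{gev} shows that $r$ is finite and non-zero for large
$N$, and Proposition \ref{ind} gives the independence.
\end{proof}

The hypothesis on $\nu$ cannot be dropped. If $\nu\le0$ is an integer then
$I^1_\bn=0$ for $N\ge1$. If $\nu\ge1$ is an integer and $\Re\mu>-1$, the Laguerre case
of Kaneko's integral \cite{Ka}, \cite[Ch.~13]{Fo} reads
\[
 \FF(-\nu;N+\mu;-T)=
 \frac{\det\big[\int_0^\infty y^{\mu+j+k}e^{-y}\prod_i(y+t_i)^{n_i}dy\big]_{j,k=0}^{\nu-1}}
      {\prod_{j=0}^{\nu-1}j!\,\Gamma(N+\mu+1+j)} .
\]
Integration by parts expresses every moment of $y^\mu e^{-y}\prod_i(y+t_i)^{n_i-1}$
through the first $m+1$, with coefficients polynomial in $\bn$ and $\mu$. The ratios
$r^{\pm i}/r$ are homogeneous of degree zero in these moments. So any $m+1$ of them
satisfy a non-trivial relation over $\CC[\bn,\mu]$. Once factors depending on $\mu$
alone are removed, the relation persists for every $\mu$ at which the ratios are
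defined.

\section{The \PIII{} System}

For the weight $z^\mu e^{1/z}$ the corresponding quantities are
\begin{equation}\label{III}
 I^\epsilon_\bn=\prod_{j=0}^{N-1}\frac{j!}{\Gamma(\mu+\epsilon+1+j)}\;
 {}_0F_1^{(1)}(N+\mu+\epsilon;T),
\end{equation}
where ${}_0F_1^{(1)}$ is (\ref{hyp}) without the factor $[a]_\kappa$. We take this
entire function of $\mu$ as the definition, and define $r,\bar r$ by (\ref{r}).

\begin{theorem}
Put $d_{ij}=\mu-t_ir^{+i}\bar r-t_jr\bar r^{-j}$. As meromorphic functions of the
parameters, the coefficients of (\ref{III}) satisfy (\ref{quad}) and
\[
 r\bar r\sum_j\frac{n_j}{d_{jj}}=1-r\bar r,\qquad
 r\bar r^{+i}=t_ir^{+i}\bar r-\mu,\qquad
 \bar r^{+i-j}=\bar r-\frac{(t_i-t_j)r\bar r\,\bar r^{-j}}{d_{ij}} .
\]
The conclusion of Theorem \ref{ord} holds for every $\mu\in\CC$ and all distinct
non-zero $t_i$.
\end{theorem}

\begin{proof}
In the \PV{} system replace $T$ by $T/\nu$ and let $\nu\to\infty$. By (\ref{F}),
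$\nu^{-N}r$ and $\nu^N\bar r$ tend to the coefficients of (\ref{III}). Then
$G/\nu\to r\bar r$ and $D_{ij}/\nu\to d_{ij}$, so (\ref{Ra}) and (\ref{Rc}) give the
first and third equations. By the first, $\nu^NE\to1/r$, so (\ref{Rb}) gives the
second. Equations (\ref{quad}) pass to the limit unchanged.

For the independence we repeat Section 4 with $[a]_\kappa$ omitted. By Proposition
\ref{est} and $h_\kappa\ge\sqrt{d!}$, the bounds on a term become $C^d/d!$ and
$C^d/h_\kappa^2$. So $J_\alpha=O(C^k/k!^2)$, and the error in (\ref{taylor}) is
$O(C^k/k!^4)$. Both $c_{\alpha,0}$ and the limit of $g_\alpha$ are $e^{\bar x}$. The
prefactor (\ref{pre}) becomes $(-1)^k(-k^2)^{\epsilon+\sigma}/(k!(k+1)!)$. Hence
(\ref{goal}) holds with $|\Lambda_k|\ge C^{-k}/k!^2$, which again dominates the error.
In (\ref{conj}) the $x_i$ keep their sign. For $\mu=-q$ the shift
$\kappa=\lambda+(q^N)$ gives the same formulae as before, with ${}_0F_1^{(1)}(b;T)$ in
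place of $\FF(q-\nu;b;-T)$. Nothing else changes.
\end{proof}

\section{Concluding Remarks}

The identities of Section 2 also give recurrences when $S$ has any number of points
and all $n_j\ge1$. The quantities $\beta_{aj},\beta_{ja}$ with $a\in S$ and
$j\in\mathcal I$ determine the other $\beta$'s through the off-diagonal cases of
(\ref{sa}) and (\ref{sb}). Then (\ref{pivot}) gives their values at $\bn+e_i$, except
for $\beta'_{j0}$ with $j\ne i$ and $\beta'_{ia}$. These follow in turn from the
diagonal cases of (\ref{sb}) and (\ref{sa}), as long as no divisor vanishes. This
extends to matrix sources the existence of the recurrences in \cite{Wi}. We have not
determined the least order when $|S|\ge3$, since Section 4 relies on the series
(\ref{hyp}).

Theorem \ref{ord} concerns recurrences valid for all large multiplicities. For
$m\ge2$ it leaves open whether the order can drop along a single line of the lattice,
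for instance for the sources $T_0\oplus\dots\oplus T_0$. That would require the
subdominant saddle point contributions to (\ref{J}) at a fixed $\bu$.

\end{document}
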